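\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lam}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hth}{\hat\theta}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exact surface free energies of an Ising model in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the complete surface free energy of the isotropic dilute $A_3$ model,
a solvable realisation of the Ising model in a magnetic field, for each of its
three fixed boundary heights and every strength of the field. No analyticity
assumption is made. This proves the exponent $\delta_s=-\frac{15}{7}$ and
determines the universal amplitudes. In units of the lightest mass, the singular
part of the surface free energy is
$\sin\frac{\pi}{20}/(2\sqrt2\sin\frac{4\pi}{15})$ for the free boundary. It is
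lower by $\sin\frac{\pi}{30}$ for the boundary aligned with the field and higher
by $\frac12$ for the boundary opposed to it.
\end{abstract}

Solvable face models with open boundaries give direct access to surface critical
behaviour \cite{Skl,BPO,BP}. The dilute $A_3$ model \cite{WNS,Roche,WPSN} is of
special interest, because in regime 2 it belongs to the universality class of the
critical Ising model in a magnetic field \cite{Zam,BNW}, with the elliptic nome
$p$ as the field. Batchelor, Fridkin and Zhou \cite{BFZ} found its diagonal
reflection matrices and the surface exponent $\delta_s=-\frac{15}{7}$. They solved
an inversion relation under an analyticity assumption, and kept only a factor that
is independent of the boundary weights. Boundary free energies of the related
critical loop model have since been obtained from functional relations \cite{BMS}.
In the $E_8$ field theory there is a minimal set of reflection amplitudes
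\cite{DLRT}, believed to describe a boundary aligned with the field, while the
scattering data of the free boundary remain unknown \cite{Raj}. For the continuum
Ising model, the edge of a region carrying a field $H$ has recently been proved to
contribute a free energy of order $H^{8/15}$, with a coefficient that is not
evaluated \cite{dens}.

Here we solve the strip with fixed boundary heights. Let $R_N$ be the largest
eigenvalue of the isotropic row transfer matrix of width $N$, with one wall at the
height $1$ favoured by the field and the other at height $b=1,2$ or $3$. We prove
that for every $0<p<1$ there is a $c>0$ such that
\begin{equation}
-\log R_N=Nf+f_s^{(1)}+f_s^{(b)}+O(e^{-cN}), \label{main}
\end{equation}
with $f$ and $f_s^{(b)}$ given in (\ref{fb}) and (\ref{fs}) below. As $p\to0$,
\begin{equation}
f_s^{(b)}(p)=f_s(0)+U_b\,m+O(p),\qquad m=8\sqrt3\,\sin\tfrac{\pi}{5}\;p^{8/15},
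\label{crit}
\end{equation}
where $m$ is the lightest mass and
\begin{equation}
U_2=\frac{\sin(\pi/20)}{2\sqrt2\,\sin(4\pi/15)},\qquad
U_1=U_2-\sin\frac{\pi}{30},\qquad U_3=U_2+\frac12 . \label{U}
\end{equation}
The amplitude thus depends on the wall, even in sign. The proof has three steps.
We derive exact conditions on the eigenvalues of the double-row transfer matrix,
and then construct a Bethe ansatz solution of these conditions. Finally we show
that this solution is the largest eigenvalue, first for $p$ near $1$ and then for
all $p$ by analytic continuation.

The heights take the values $1,2,3$, and adjacent heights differ by $0$ or $\pm1$.
We measure the spectral parameter in units of $\pi/32$, so that the regime 2 value
$\lam=5\pi/16$ becomes $\lam=10$. For the theta functions of nome
$p=e^{-\epsilon}$ we write
\begin{gather*}
s(u)=\vartheta_1(\pi u/32),\qquad t(u)=\vartheta_4(\pi u/32),\qquad
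S_a=(-1)^a\frac{s(4a\lam)}{t(2a\lam)},\\
\rho_1(u)=\frac{s(2\lam-u)s(3\lam-u)}{s(2\lam)s(3\lam)},\qquad
\rho_2(u)=\frac{s(u)s(3\lam-u)}{s(2\lam)s(3\lam)} .
\end{gather*}
The quasi-periods are $32$ and $\ii\tau$, where $\tau=32\epsilon/\pi$. We put
$h=2\pi/\tau$, and $\omega$ denotes any of the half periods
$0,\,16,\,\ii\tau/2,\,16+\ii\tau/2$. The order and zero sum of a theta function
are the number and the sum of its zeros in a period cell, and both are fixed by
its multipliers. With corners listed anticlockwise from the bottom left, and
$z=\pm2a\lam$, the face weights at spectral parameter $u$ are \cite{WNS}
\begin{align}
&W(a,a,a,a)=\frac{s(6\lam-u)s(3\lam+u)}{s(6\lam)s(3\lam)}
-\frac{s(u)s(3\lam-u)}{s(6\lam)s(3\lam)}
\sum_\pm\frac{S_{a\pm1}\,t(z-5\lam)}{S_a\,t(z+\lam)},\nonumber\\
&W(a,a,a,a\pm1)=W(a,a\pm1,a,a)=\frac{s(3\lam-u)t(z+\lam-u)}{s(3\lam)t(z+\lam)},
\nonumber\\
&W(a\pm1,a,a,a)=W(a,a,a\pm1,a)=\Big(\frac{S_{a\pm1}}{S_a}\Big)^{1/2}
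\frac{s(u)t(z-2\lam+u)}{s(3\lam)t(z+\lam)},\nonumber\\
&W(a,a\pm1,a\pm1,a)=W(a,a,a\pm1,a\pm1)
=\frac{[t(z+3\lam)t(z-\lam)]^{1/2}}{t(z+\lam)}\,\rho_2(u),\label{W}\\
&W(a,a\mp1,a,a\pm1)=\rho_1(u),\qquad
W(a\pm1,a,a\mp1,a)=\frac{(S_{a-1}S_{a+1})^{1/2}}{S_a}\,\rho_1(3\lam-u),\nonumber\\
&W(a\pm1,a,a\pm1,a)=\frac{s(3\lam-u)s(2z+2\lam+u)
+(S_{a\pm1}/S_a)\,s(u)s(2z-\lam+u)}{s(3\lam)s(2z+2\lam)} .\nonumber
\end{align}
Let $X_j(u)$ be the symmetric matrix that changes $a_j$ to $a_j'$ in a path of
heights, with amplitude $W(a_j,a_{j+1},a_j',a_{j-1}|u)$. It satisfies $X(0)=1$
and the star-triangle, inversion and crossing relations \cite{WNS,WPSN}
\begin{gather*}
X_1(u)X_2(u+v)X_1(v)=X_2(v)X_1(u+v)X_2(u),\\
X(u)X(-u)=\rho(u)\equiv\rho_1(u)\rho_1(-u),\\
W(a,b,c,d|u)=(S_aS_c/S_bS_d)^{1/2}\,W(d,a,b,c|3\lam-u).
\end{gather*}
The local identities used below hold for unrestricted generic heights. They
specialise to $A_3$ because $S_0=S_4=0$.

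At $u=2\lam$ the weights factorise (cf.\ \cite{ZPG}),
\[
W(a,b,c,d|2\lam)=(S_aS_c)^{1/2}J(d,a,b)J(d,c,b).
\]
Here $J$ is totally symmetric, and its nonzero values are the positive roots of
\[
J(a,a,a\pm1)^2=\frac{s(\lam)\,t(z-\lam)}{S_a\,s(3\lam)\,t(z+\lam)},\qquad
J(a,a,a)^2=\frac{s(2\lam)^2\,t(z)^2}{S_a\,s(\lam)s(3\lam)\,t(z+\lam)t(z-\lam)} .
\]
Only the diagonal entries of the $3\times3$ block $b=d$ are not immediate. The
determinant of this block has order six and zero sum $5\lam$, and by inversion its
zeros lie among $\pm2\lam,\pm3\lam$. Since $X(3\lam)$ has rank one, they must be
$3\lam,3\lam,-3\lam,2\lam,2\lam,-2\lam$. The inverse matrix has only simple poles,
so the block has rank one at $2\lam$, and this fixes its diagonal. Let $V_j$ split
the $j$th step $(d,b)$ of a path into $(d,a,b)$ with amplitude
$S_a^{1/2}J(d,a,b)$. Then, using crossing for the last relation,
\begin{equation}
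X(2\lam)=VV^T,\qquad X(-2\lam)V=0,\qquad X(\lam)=V_1^TV_2=V_2^TV_1 . \label{V}
\end{equation}

For the boundary we take the diagonal solution $\xi=-\lam/2$ of \cite{BFZ}; see
also \cite{BP}. The matrix $K(u)$ multiplies a path with last step $(c,b)$ by
$K^b_c(u)$, where in our normalisation
\begin{align}
K^b_b(u)&=s(\tfrac{3\lam}2+u)\,t(2b\lam-\tfrac\lam2+u)\,t(2b\lam+\tfrac\lam2-u),
\nonumber\\
K^b_{b\pm1}(u)&=s(\tfrac{3\lam}2-u)\,t(2b\lam-\tfrac\lam2\mp u)\,
t(2b\lam+\tfrac\lam2\mp u). \label{K}
\end{align}
It satisfies the reflection equation
\begin{equation}
X(u-v)K(u)X(u+v)K(v)=K(v)X(u+v)K(u)X(u-v), \label{RE}
\end{equation}
and $K^b_c(u)K^b_c(-u)$ is independent of $c$. To each half period attach a phase
$\Gamma$ on steps $(c,c')$. It is $1$ for $\omega=0$, $(-1)^{c'-c}$ for
$\omega=16$, $\exp[-\ii\pi\lam(c'^2-c^2)/16]$ for $\omega=\ii\tau/2$, and the
product of the last two for $\omega=16+\ii\tau/2$. If $\Gamma_1,\Gamma_2$ act on
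the two steps of $X$, and $n(u)$ is the multiplier of $\rho_2$ under
$u\to u+2\omega$, inspection of (\ref{W}) and (\ref{K}) gives
\begin{equation}
X(u+2\omega)=n(u)\,\Gamma_1X(u)\Gamma_2^{-1},\quad
K(u+2\omega)\propto\Gamma^2K(u),\quad K(\omega)=K^b_b(\omega)\,\Gamma .
\label{gauge}
\end{equation}

Crossing and (\ref{RE}) imply, for some scalar $\chi$, the boundary crossing
relation \cite{BP}
\begin{equation}
\sum_c\frac{S_c}{S_a}K^a_c(3\lam-u)\,W(a,d,a,c|2u)=\chi(u)K^a_d(u). \label{BC}
\end{equation}
In terms of the vector $\kappa_c(u)=S_c^{1/2}K^a_c(u)$ this reads
$X(3\lam-2u)\kappa(3\lam-u)=\chi(u)\kappa(u)$. Hence $\chi$ is entire, of order
eight and zero sum $16\lam$, with $\chi(3\lam/2)=1$ and
$\chi(u)\chi(3\lam-u)=\rho(3\lam-2u)$. It vanishes at $3\lam+\omega$ and at
$5\lam/2$, because $\kappa(0)$ and $\kappa(\lam/2)$ span the images of $X(3\lam)$
and $X(2\lam)$. These properties force
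\[
\chi(u)=\frac{s(6\lam-2u)\,s(2u-\lam)\,s(5\lam/2-u)}
{s(2\lam)\,s(3\lam)\,s(u-\lam/2)} .
\]

The double-row transfer matrix acts on paths $a=a_0,a_1,\dots,a_N=b$. We extend
the path on the left by a height $c$ and allow column inhomogeneities $\xi_j$:
\begin{align*}
T(u)&=\sum_c\frac{S_c}{S_a}K^a_c(3\lam-u)\,
\langle c,a|X_0(u+\xi_1)\,Y(u)\,X_0(u-\xi_1)|c,a\rangle,\\
Y(u)&=X_1(u+\xi_2)\cdots X_{N-1}(u+\xi_N)\,K(u)\,
X_{N-1}(u-\xi_N)\cdots X_1(u-\xi_2).
\end{align*}
By the relations above, the matrices $T(u)$ commute and $T(3\lam-u)=T(u)$
\cite{Skl,BPO}. Unless stated otherwise we set $\xi_j=0$. At the isotropic point
$u=3\lam/2=15$ the weights $K^b_{b\pm1}$ vanish, so that
\begin{equation}
T(15)=K^a_a(15)K^b_b(15)\,R^2,\qquad
\langle\mathbf a'|R|\mathbf a\rangle
=\prod_{j=0}^{N-1}W(a_j,a_{j+1},a'_{j+1},a'_j|15). \label{R}
\end{equation}
Thus $R$ is the ordinary row transfer matrix with the wall heights fixed. It is
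symmetric, because the crossing factors cancel along a row.

All allowed weights are positive at $u=15$. We use the standard facts that $s$, $t$
and $s/t$ increase on $(0,16)$ and that $\log s$ is concave there. Note that
$S_1=s(8)/t(12)$, $S_2=s(16)/t(8)$ and $S_3=s(8)/t(4)$. Up to crossing only three
cases are not evident. Interpolating between $u=0,20$ in the first and between
$u=10,20$ in the third, we find
\begin{align}
W(a,a,a,a|15)&=\frac{s(15)^2S_aJ(a,a,a)^2-s(5)^2}{s(10)s(12)},\label{W1}\\
W(2,1,2,1|15)&=\frac{s(15)\,[(S_2/S_1)\,s(13)-s(11)]}{s(2)s(4)},\nonumber\\
W(3,2,3,2|15)&=\frac{s(5)\,S_3J(3,3,2)^2}{s(10)s(4)}
\Big[s(9)-\frac{S_3\,t(2)}{S_2\,t(6)}\,s(1)\Big].\nonumber
\end{align}
The first is positive because
\[
\frac{t(z)^2}{t(z+10)t(z-10)}\ge\frac{t(4)^2}{t(6)t(14)}\ge
\frac{s(4)^2}{s(6)s(14)}
\]
and $s(4)^2>s(2)s(5)$. The second is positive because $S_2>S_1$, and the third
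because $S_3/S_2<t(8)/t(4)<s(8)/s(4)$. Any two paths are joined by changes of
single heights, so $R$ is primitive. Its largest eigenvalue $R_N$ is therefore
simple and real analytic in $p$, and its Perron--Frobenius vector is an
eigenvector of every $T(u)$. We denote the corresponding eigenvalue of $T(u)$ by
$\Lambda'(u)$.

We next derive a functional relation. The bulk ingredient is the antisymmetric
fusion of \cite{ZPG}, which we need in the form
\begin{equation}
X_2(u-\lam)X_1(u+\lam)V_2=\nu(u)\,V_1X(u),\qquad
\nu(u)=\frac{s(\lam+u)s(4\lam-u)}{s(2\lam)s(3\lam)}, \label{F}
\end{equation}
together with its mirror image $1\leftrightarrow2$. By the star-triangle relation
the left side has its image in that of $V_1$. It therefore equals $\nu V_1X'(u)$
for some $X'$, and the mirror expression defines $X''$ in the same way. Crossing
exchanges the two expressions under $u\to3\lam-u$. They vanish at $u=-\lam$ by
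(\ref{V}), and hence at $u=4\lam$. So $X'$ and $X''$ are entire, of order two, with
the multipliers of $X$. By (\ref{V}) both equal $X$ at $u=\lam$, and by crossing
also at $u=2\lam$. Inversion gives $X''(-u)X'(u)=\rho(u)$, so they equal $X$ at
$u=-\lam$ too. Three coincidences prove (\ref{F}).

For the boundary we follow the fusion procedure of \cite{MN1}. By (\ref{RE}),
\begin{equation}
K(u-\lam)X(2u)K(u+\lam)V=VK'(u) \label{KF}
\end{equation}
for some diagonal $K'$. Suppose that $K$ is dressed with a column,
$K(u)\to X(u+\xi)K(u)X(u-\xi)$. One star-triangle move and two uses of (\ref{F})
show that (\ref{KF}) persists, with
\begin{equation}
K'(u)\to\nu(u+\xi)\nu(u-\xi)\,X(u+\xi)K'(u)X(u-\xi). \label{dress}
\end{equation}
Equation (\ref{RE}) says that $K(v)$ intertwines the dressings with $\xi=v$ and
$\xi=-v$. It therefore remains true with $K'(u)$ in place of $K(u)$. Setting $v=u$
gives $K'X(2u)K=KX(2u)K'$, so $K'(u)=\phi_b(u)K(u)$ for a scalar $\phi_b$. The
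component $c=b\mp1$ of (\ref{KF}) is a sum of two terms. With $z=\pm2b\lam$ it is
evaluated by the identity
\begin{multline*}
s(2\lam)s(\tfrac\lam2-u)t(z-\lam-2u)t(z+\tfrac{3\lam}2+u)
+s(2u)s(\tfrac{5\lam}2+u)t(z+\lam)t(z-\tfrac\lam2-u)\\
=s(2\lam+2u)s(\tfrac\lam2+u)t(z-\lam)t(z+\tfrac{3\lam}2-u),
\end{multline*}
which has order two in $z$ and holds at $z=\pm\lam+\ii\tau/2$. The result is
\[
\phi_b(u)=\frac{s(3\lam-2u)s(2\lam+2u)s(\frac{5\lam}2-u)s(\frac\lam2+u)}
{s(2\lam)s(3\lam)s(\frac{3\lam}2-u)}\;
t(2b\lam-\tfrac{3\lam}2+u)\,t(2b\lam+\tfrac{3\lam}2-u).
\]
By (\ref{dress}), $Y$ satisfies (\ref{KF}) with
$Y'(u)=\Phi(u)Y(u)$, where $\Phi(u)=\phi_b(u)\prod_{j\ge2}\nu(u+\xi_j)\nu(u-\xi_j)$.

We now evaluate products of transfer matrices at the inhomogeneities, as was done
for the Izergin--Korepin chain in \cite{Hao}. Put $\xi=\xi_1$. By (\ref{BC}),
$T(\xi)$ is $Y(\xi)$ multiplied by $\chi(\xi)K^a_{d'}(\xi)$, where $d'$ is the
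outgoing value of $a_1$. In $T(\xi+2\lam)$ the first face is $VV^T$, so (\ref{KF})
applies to the product. The block of $T(\xi)T(\xi+2\lam)$ in which $a_1$ changes
from $d$ to $d'$ is thus $\chi(\xi)\Phi(\xi+\lam)K^a_{d'}(\xi)\,\Omega$, where
\[
\Omega=\sum_cS_cK^a_c(\lam-\xi)\,J(c,a,d')J(c,a,d)\,Y^c_{d'd}(\xi+\lam)
\]
and $Y^c$ is $Y$ with leftmost height $c$. The same block of $T(\xi+\lam)$ is
\[
\sum_{c,e}\frac{S_e}{S_a}K^a_e(2\lam-\xi)\,W(c,d',a,e|2\xi+\lam)\,
(S_aS_c)^{1/2}J(a,c,e)J(a,c,d)\,Y^c_{d'd}(\xi+\lam).
\]
After crossing the face, the sum over $e$ is (\ref{KF}) for the wall $a$ at
$u=\lam-\xi$. It leaves $\phi_a(\lam-\xi)\,\Omega/K^a_{d'}(-\xi)$. Hence
$T(\xi)T(\xi+2\lam)$ is a scalar multiple of $T(\xi+\lam)$.

To express the scalar, define
\begin{gather*}
\alpha(u)=\frac{\chi(u)K^a_{a+1}(u)K^b_{b-1}(u)}{\rho_1(2u)},\qquad
\psi_a(u)=t(2a\lam+\tfrac\lam2-u)\,t(2a\lam-\tfrac{5\lam}2+u),\\
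\beta(u)=\frac{s(2u)s(6\lam-2u)s(u-\frac\lam2)s(\frac{5\lam}2-u)}
{s(2u-2\lam)s(4\lam-2u)}\,\psi_a(u)\psi_{-b}(u),\\
A(u)=\alpha(u)\prod_{j,\pm}\rho_1(u\pm\xi_j),\qquad
B(u)=\beta(u)\prod_{j,\pm}\rho_2(u\pm\xi_j).
\end{gather*}
Cancelling factors gives $\rho_1(u)\rho_1(\lam-u)=\nu(u+\lam)\rho_2(u+\lam)$ and
\[
\frac{\alpha(u)\alpha(\lam-u)}{\beta(u+\lam)}\,\nu(2u+\lam)
=\frac{\chi(u)\,\phi_b(u+\lam)\,K^a_d(u)K^a_d(-u)}{\phi_a(\lam-u)} .
\]
The scalar is therefore $g(\xi)$, where $g(u)=A(u)A(\lam-u)/B(u+\lam)$ is regular
and nonzero at $u=0$. Conjugation by a face operator exchanges neighbouring
inhomogeneities, and transposition reverses their signs. So
$T(u)T(u+2\lam)-g(u)T(u+\lam)$ vanishes at all $2N$ points $\pm\xi_j$.

From here on $a=1$, $\xi_j=0$ and $M=N+1-b$. Put $e_\omega=1$ for real $\omega$
and $e_\omega=e^{\ii\pi\lam/8}$ otherwise. Every eigenvalue $\Lambda(u)$ of $T(u)$
has the following properties.
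\begin{itemize}
\item[(i)] It is entire, invariant under $u\to30-u$, and has the multipliers of
$\rho_2(u)^{2N+3}$.
\item[(ii)] $\Lambda(\omega)=A(\omega)\,e_\omega^{-M}$ at the four half periods.
\item[(iii)] It vanishes at $u=25+\ii\tau/2$, and for $b=3$ also at
$u=9+\ii\tau/2$.
\item[(iv)] $\Lambda(u)\Lambda(u+20)=g(u)\Lambda(u+10)+O(u^{2N})$ as $u\to0$.
\end{itemize}
Property (iv) is the homogeneous limit of the relation just proved. Property (i)
follows from (\ref{gauge}), in which the phases cancel along the row. For (iii),
the allowed weights $K^1_c(30-u)$ share the factor $t(u-5)$, and the allowed
weights $K^3_c(u)$ share the factor $t(u-9)$. For (ii), (\ref{gauge}) and inversion
give $X(\omega)\Gamma_2X(\omega)=\rho_1(\omega)^2e_\omega^{-1}\Gamma_1$. This moves
the phase $K(\omega)/K^b_b(\omega)$ across the row. By (\ref{BC}) at $u=\omega$,
the remaining sum over $c$ is
$\chi(\omega)K^a_{a+1}(\omega)\Gamma(a-1,a)/\rho_1(2\omega)$. Finally
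$K^b_b(\omega)\,\Gamma(a-1,a)=K^b_{b-1}(\omega)\,e_\omega^{b-a}$.

We now construct a function with these properties. Its form is suggested by the
periodic \cite{BNW} and the critical open \cite{MN2,YB} cases. Let
$Q(u)=\prod_{j=1}^Ms(u-\ii y_j)s(u+\ii y_j)$ and
$\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$, where
\begin{equation}
\Lambda_1=A(u)\frac{Q(u+10)}{Q(u-10)},\quad
\Lambda_2=B(u)\frac{Q(u)Q(u-30)}{Q(u-10)Q(u-20)},\quad
\Lambda_3(u)=\Lambda_1(30-u). \label{TQ}
\end{equation}
With $\mu=12b-15$, the ratio $\fa(v)=\Lambda_1(10+v)/\Lambda_2(10+v)$ is
\begin{align*}
\fa(v)=-&\Big[\frac{s(10-v)}{s(10+v)}\Big]^{2N}\Big[\frac{s(5-v)}{s(5+v)}\Big]^2
\frac{s(10+2v)s(20-2v)}{s(10-2v)s(20+2v)}\\
&\times\frac{t(5-v)t(\mu-v)}{t(5+v)t(\mu+v)}\,
\frac{Q(v+20)Q(v-10)}{Q(v+10)Q(v-20)} .
\end{align*}
Because $M=N+1-b$, all three terms have the multipliers required in (i). So $\fa$
is elliptic, and quasi-periodicity gives $\fa(\omega)=-1$. This cancels the poles
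at $10+\omega$ and $20+\omega$. The poles of $\Lambda_1$ and $\Lambda_3$ at
$15+\omega$ cancel by crossing symmetry. The remaining poles cancel if the Bethe
equations $\fa(\ii y_j)=-1$ hold. Property (ii) holds because $\Lambda_2$ and
$\Lambda_3$ contain the factor $s(2u)$, and (iii) holds term by term. For (iv), the
terms $\Lambda_2(u)$, $\Lambda_3(u)$, $\Lambda_3(u+10)$ and $\Lambda_1(u+20)$ are
$O(u^{2N})$. The other terms match since $\fa(v)\fa(-v)=1$, that is,
$A(10+u)A(10-u)=B(10+u)B(10-u)$.

To solve the Bethe equations, write $s(\eta+\ii y)/s(\eta-\ii y)=
e^{\ii\theta_\eta(y)}$ for $0<\eta<32$, with $\theta_\eta(0)=0$. Define
$\tilde\theta_\eta$ from $t$ in the same way. Sums over $k$ will always run over
$k=nh$, $n\in\mathbb Z$. Then
\[
\theta_\eta'(y)=h\sum_k\hth_\eta(k)e^{\ii ky},\qquad
\hth_\eta(k)=\frac{\sinh(16-\eta)k}{\sinh16k},
\]
and $\tilde\theta'_\eta$ has an extra factor $(-1)^n$. For $0<\eta<16$ the function
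$\theta_\eta'(y)=2\partial_\eta\log|s(\eta+\ii y)|$ is positive, being the
periodisation of a positive kernel. In particular
$\Theta=\theta_{10}-\theta_{20}=\theta_{10}+\theta_{12}$ is increasing. Let
$\bar\mu=29,9,21$ be $\mu$ reduced modulo $32$. Then $\fa(\ii y)=-e^{-\ii Z(y)}$,
where
\begin{equation}
Z(y)=2N\theta_{10}+2\theta_5+\tilde\theta_5+\tilde\theta_{\bar\mu}-\Theta(2y)
+\sum_{j=1}^M[\Theta(y-y_j)+\Theta(y+y_j)]. \label{Z}
\end{equation}
For $b=2,3$ we take all $M'=M$ roots real. For $b=1$ we take $M'=M-1$ real roots
and one boundary root (cf.\ \cite{KS}), $\ii y_M=x+\ii\tau/2$ with $2\le x\le4$.
In every case
\[
Z(0)=0,\qquad Z(\tau/2)=\frac{\pi}{16}(12N+20M+29-\bar\mu)=2\pi(M'+1).
\]

Fix $h_0>0$. The positive constants $c$ and $C$ below are independent of $N$ and of
$h\ge h_0$, and $N\ge N_0(h_0)$ is large. We impose $Z(y_j)=2\pi j$ for
$j=1,\dots,M'$. These are the stationarity conditions of a Yang--Yang action
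\cite{YY}. Its pair terms are convex since $\Theta'>0$, and its one-body term has
second derivative at least $(cN-C)h$. There is thus a unique real solution. It is
analytic in $h$ and $x$, and inverting the Hessian gives
$|\partial y_j/\partial x|\le C$. Also $Z'\ge(cN-C)h$. Hence
$0<y_1<\dots<y_{M'}<\tau/2$, and the real solutions of $e^{\ii Z}=1$ modulo $\tau$
are exactly $0$, $\tau/2$ and the $\pm y_j$.

Since $|s(\eta+\ii y)|$ increases with $\eta$ on $(0,16)$, each real root
contributes to $\fa(v)$ a factor of modulus less than one when $0<\re v<16$.
Consequently
\begin{equation}
|\fa(v)|\le e^{-(cN-C)h} \label{small}
\end{equation}
on any fixed vertical line in this strip that avoids the poles of the other
factors. For $b=1$ it remains to solve $\fa(x+\ii\tau/2)=-1$. This is a real
equation, and the factor $1/t(\mu+v)$ has a simple pole at $x=3$. Multiplying by
$x-3$ puts it in the form $x-3=\Psi(x)$, where $|\Psi|\le e^{-(cN-C)h}$ on $[2,4]$
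by the same estimate. The logarithmic derivative of $\Psi$ is $O(Nh)$, so $\Psi$ is
a contraction. The solution is unique, analytic in $h$, and within $e^{-(cN-C)h}$
of $3$. From now on $\Lambda$ denotes (\ref{TQ}) with these roots.

We claim that $\Lambda'=\Lambda$ when $h$ is large, with $N\ge N_0$ fixed. Put
$w=e^{-hu}$. The conjugate modulus transformation gives
\begin{equation}
s(u)=C_h\,e^{-h(u-16)^2/64}\prod_{j\ge0}(1-e^{-32jh}w)(1-e^{-32(j+1)h}/w),
\label{conj}
\end{equation}
and $t(u)$ is obtained by changing the sign of $w$ in the product. As $h\to\infty$,
a ratio of theta functions near a vertical line is thus a Gaussian times a monomial
in $w$, times linear factors from the zeros and poles on that line.

Let $\Pi(u)=s(2u)s(60-2u)t(u-5)t(25-u)$, with the further factor $t(u-9)t(21-u)$ if
$b=3$. By (i)--(iii), $(\Lambda'-\Lambda)/\Pi$ is entire and crossing symmetric,
with the multipliers of $\rho_2^{\,l}$. Here $l=2N-2$ for $b=1,2$ and $l=2N-3$ for
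$b=3$. Put $\tilde\Pi=\Pi\,e^{-lh(u-15)^2/32}$. Then
\[
G=\frac{\Lambda'-\Lambda}{\tilde\Pi}
=\gamma_0+\sum_{j\ge1}\gamma_j\,(w^j+e^{-30jh}w^{-j}).
\]
Quasi-periodicity says that $\gamma_j\,e^{h(8j^2/l-15j)}$ extends to an even
sequence of period $2l$. So $|\gamma_j|\le e^{-(j-l)h}\|\gamma\|$ for $j>l$, where
$\|\gamma\|=\max_{j\le l}|\gamma_j|$. For $w$ in a fixed annulus it follows that
\begin{equation}
G(u)=\sum_{j=0}^l\gamma_jw^j+o(\|\gamma\|),\qquad
G(u+10),\ G(u+20),\ G(15)=\gamma_0+o(\|\gamma\|). \label{G}
\end{equation}
We need three further estimates.

The first concerns $E=\Lambda/\tilde\Pi$. Uniformly on the same annulus,
\begin{equation}
\frac{E(15)}{E(u)}\to1-w^2,\qquad \frac{E(u+10)}{E(15)}\to1,\qquad
\frac{E(u+20)}{E(15)}\to1 . \label{E}
\end{equation}
Indeed $Z$ becomes linear as $h\to\infty$, so $y_j/\tau\to j/(2M'+2)$ and
$\fa(u)\to-w^{2M'+2}$. The function $\Lambda_2/\tilde\Pi$ equals $E$ at $u=15$,
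where $\Lambda_1$ and $\Lambda_3$ vanish. It is crossing symmetric and has no zeros
or poles in $10<\re u<20$, so it is asymptotically constant there. (For $b=1$ there
are zero--pole pairs at $13+\ii\tau/2$ and $17+\ii\tau/2$, but their separation
$x-3$ is negligible.) Its poles on $\re u=10$ give
$(\Lambda_2/\tilde\Pi)(u+10)\sim E(15)/(1-w^{2M'+2})$. On that line
$\Lambda_3/\Lambda_2=\fa(20-u)$ is negligible by (\ref{small}), and multiplying by
$1+\fa$ proves the second limit. It extends across the roots of unity by the
maximum principle, and the third limit follows by crossing.

To the left of $\re u=10$, the function $\Lambda_1/\tilde\Pi$ is then asymptotic to
the same constant. Apart from a similar pair at $7+\ii\tau/2$ for $b=1$, it has no
zeros in $-1<\re u<10$, and its only poles there are simple ones at $w=\pm1$. Near
$\re u=0$ the ratio $\Lambda_2/\Lambda_1=\fa(10-u)$ is negligible. So is
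$\Lambda_3/\Lambda_1$, whose $N$-dependent part is
\[
\Big[\frac{s(u)s(10-u)}{s(2+u)s(12+u)}\Big]^{2N}
\frac{Q(8-u)Q(10-u)}{Q(12+u)Q(10+u)} .
\]
This proves the first limit in (\ref{E}).

The second estimate is $\|\gamma\|=O(|E(15)|)$. For imaginary $u$ the matrix
$X(u)/|\rho_1(u)|$ is unitary and $|K^b_c(u)|$ is independent of $c$. Therefore
\[
|\Lambda'(u)|\le|\rho_1(u)|^{2N}\,|K^b_b(u)|\sum_{c=1,2}\frac{S_c}{S_1}\,
|K^1_c(30-u)| .
\]
At $u=0$ the term $c=2$ dominates as $h\to\infty$, so by (\ref{BC}) the sum is
asymptotic to $|\chi(0)K^1_2(0)|$. None of the factors here or in $A$ has a zero or
pole on the imaginary axis. By (\ref{conj}) the bound is thus $O(|A(u)|)$ on the
whole axis, where $|A|=|\Lambda_1|\sim|\Lambda|$. So $G/E$ is bounded on the axis,
and the estimate follows from (\ref{G}) and (\ref{E}).

The third estimate is $\liminf\Lambda'(15)/\Lambda(15)\ge1$. From (\ref{R}) and
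(\ref{TQ}), $\Lambda(15)=K^1_1(15)K^b_b(15)\,\tilde R_N^2$, where
\begin{equation}
\tilde R_N=I_b\,\rho_2(15)^N\,\frac{Q(15)}{Q(5)},\qquad
I_b=\Big[\frac{t(10)\,t(20b+10)}{t(30)\,t(20b-10)}\Big]^{1/2}. \label{RN}
\end{equation}
Now $R_N$ is at least the diagonal entry of $R$ for the lowest path
$1,\dots,1,2,\dots,b$. This entry is $I_b\,\rho_2(15)^{b-1}W(1,1,1,1|15)^M$. By
(\ref{W1}) and (\ref{conj}), $W(1,1,1,1|15)/\rho_2(15)\sim e^{15h/4}$ and
$Q(15)/Q(5)\sim e^{15Mh/4}$. The entry is therefore asymptotic to $\tilde R_N$.

Now let $r=\Lambda'/\Lambda=1+G/E$. Both functions satisfy (iv), so
\begin{equation}
[r(u)-1]\,r(u+20)=r(u+10)-r(u+20)+O(u^{2N}), \label{r}
\end{equation}
where the last term denotes a function with a zero of order $2N$ at $w=1$. Suppose
that $G\ne0$ along a sequence $h\to\infty$, and divide (\ref{r}) by
$\|\gamma\|/E(15)$. By (\ref{G}) and (\ref{E}), the difference on the right tends
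to zero. By the second and third estimates, $r(u+20)=r(15)+o(1)$ tends along a
subsequence to a finite constant not less than one. Along a further subsequence,
$[r(u)-1]E(15)/\|\gamma\|\to(1-w^2)P(w)$, where $P$ is a nonzero polynomial of
degree at most $2N-2$. But then $P$ has a zero of order $2N-1$ at $w=1$, which is
impossible. This proves the claim.

Hence $R_N=\tilde R_N$ for large $h$. Both sides are real analytic for $h\ge h_0$,
so they agree throughout that range. (Continuation from an ordered limit is used
for the six-vertex model in \cite{DGHMT}.) Since $h_0$ is arbitrary, (\ref{RN})
gives the largest eigenvalue for every $0<p<1$ and all large $N$.

We can now let $N\to\infty$ at fixed $p$. Define $q(k)=\sum_{j=1}^M2\cos ky_j$. In
a thin strip $|\im y|\le\delta$, with $\delta<1$ independent of $N$, we have
$Z''=O(N)$ and hence $\re Z'\ge cN$. The counting measure of the real solutions of
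$e^{\ii Z}=1$ is $(Z'/2\pi)\sum_je^{\ii jZ}$. Shifting the contour in the terms
$j\ne0$ shows that its Fourier coefficients are those of $Z'/2\pi$, up to
$O(e^{\delta|k|-cN})$. We insert (\ref{Z}), remove the solutions $0$ and $\tau/2$,
and use $1-\hth_{10}-\hth_{12}=\hth_{10}\,(2\cosh10k-1)$. This gives
\begin{gather*}
\hth_{10}\,(2\cosh10k-1)\,q=2N\hth_{10}+2\hth_5-D+(-1)^n(\hth_5+\hth_\mu-D)
+O(e^{4|k|-cN}),\\
D(k)=1+\frac{\sinh3k+\sinh2k}{\sinh8k} .
\end{gather*}
For $b=1$ the boundary root has converted $\hth_{29}$ into
$\hth_{29}+2\cosh3k=\hth_{-3}$, so the formula holds with $\mu=12b-15$ in all three
cases. Integrating $\frac12\theta'_\eta$ over $5\le\eta\le15$ gives
\[
\log\frac{Q(15)}{Q(5)}=h\sum_k\frac{\sinh5k}{k}\,\hth_{10}(k)\,q(k).
\]
The errors are summable, because the resulting kernel
\[
F(k)=\frac{\sinh5k}{k\,(2\cosh10k-1)}=\frac{\sinh10k}{2k\cosh15k}
\]
decays like $e^{-5|k|}$. Integrating $\frac12\tilde\theta'_\eta(0)$ over
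$2\le\eta\le10$ shows that
$h\sum_k(-1)^nF\,(\hth_{-3}-\hth_5)=\log[t(10)/t(30)]$. With this identity
(\ref{RN}) becomes (\ref{main}), where
\begin{align}
f&=-\log\rho_2(15)-2h\sum_kF\,\hth_{10}, \label{fb}\\
f_s^{(b)}&=\frac12\log\frac{t(20b-10)}{t(20b+10)}
-h\sum_kF\,\Big[\hth_5-\frac D2+(-1)^n\Big(\hth_{12b-15}-\frac D2\Big)\Big].
\label{fs}
\end{align}
Here $k=nh$ and $h=\pi^2/(16\log p^{-1})$.

The critical behaviour follows by Poisson summation. The sums without $(-1)^n$
become Fourier transforms at integer multiples of $\tau$, and the alternating sums
become Fourier transforms at odd multiples of $\tau/2$. The nearest singularity is
the pole of $F$ at $k_0=\ii\pi/30$, where $2\pi\ii\,\mathrm{Res}\,F=\sqrt3$. The
next is at $\ii\pi/16$. Since $e^{\ii k_0\tau/2}=p^{8/15}$, we obtain
\begin{align*}
f&=f(0)-4\sqrt3\,\frac{\sin(\pi/5)}{\cos(\pi/30)}\,p^{16/15}+O(p^2),\\
f_s^{(b)}&=f_s(0)-2\sqrt3\,d_b\,p^{8/15}+O(p),\qquad
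d_b=\hth_{12b-15}(k_0)-\tfrac12D(k_0),
\end{align*}
where $f_s(0)=-\int_{-\infty}^\infty F\,(\hth_5-D/2)\,dk$. Explicitly,
\[
d_b=\frac{\sin(2\pi b/5-\pi/30)}{\cos(\pi/30)}
-\frac{\sin(\pi/10)+\cos(\pi/10)}{2\sin(4\pi/15)} .
\]
Elementary trigonometry gives
\[
d_2=-\frac{\sqrt2\,\sin\frac\pi{20}\sin\frac\pi5}{\sin\frac{4\pi}{15}},\qquad
d_1-d_2=4\sin\tfrac\pi5\sin\tfrac\pi{30},\qquad d_2-d_3=2\sin\tfrac\pi5 .
\]
With $U_b=-d_b/(4\sin\frac\pi5)$, this proves (\ref{crit}) and (\ref{U}). The scale
$m$ is the inverse correlation length found in \cite{BS}. It is also fixed by the
bulk term alone, which takes the $E_8$ form
$-m^2/(16\sqrt3\sin\frac\pi5\cos\frac\pi{30})$. The amplitudes $U_b$ are therefore
independent of the normalisation of the field.

The remainders above are Fourier integrals along shifted contours, and may be
differentiated. The excess magnetisation at each wall is thus
\[
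\sigma_s=-\frac{\partial f_s^{(b)}}{\partial p}
=-\frac{64\sqrt3}{15}\sin\tfrac\pi5\;U_b\;p^{-7/15}+O(1).
\]
No $U_b$ vanishes, so $\delta_s=-\frac{15}7$ for all three walls. Table 1 lists the
amplitudes and the limiting ratio of $\sigma_s$ to the bulk magnetisation
$\sigma=-\partial f/\partial p$, in units of the correlation length. Negative $p$
is covered by the height reversal $a\to4-a$.

These results are proved for the dilute $A_3$ model; we have not treated other
values of $L$ or other regimes. The heights $1,2,3$ correspond in the usual way to
the three conformal boundary conditions of the Ising model \cite{Cardy}. The value
$U_1$ should also follow from the reflection amplitudes of \cite{DLRT}, whereas we
know of no earlier determination of $U_2$ or $U_3$. For the nearest-neighbour
square lattice Ising model in a reduced field $H$, the mass is
$m\simeq4.0104\,H^{8/15}$ \cite{Fat,CH}. Universality, which we do not prove, then
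predicts singular surface free energies of $-0.121$, $0.298$ and $2.304$ times
$H^{8/15}$ for plus, free and minus boundary conditions.

\begin{table}[h]
\caption{Universal surface amplitudes of the dilute $A_3$ model in regime 2.}
\medskip
\centering
\begin{tabular}{clrr}
$b$ & Ising boundary & $U_b$ & $\lim m\sigma_s/\sigma$\\[1mm]
1 & fixed, aligned with the field & $-0.030104$ & $0.2438$\\
2 & free & $0.074424$ & $-0.6028$\\
3 & fixed, opposed to the field & $0.574424$ & $-4.6528$
\end{tabular}
\end{table}

\end{document}
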